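\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{R\'enyi entropy as the only additive entropy of work extraction for systems having nonadditive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The thermostatistics of nonadditive energy is derived from the work that a system delivers in contact with a heat bath. No entropy is postulated. For an arbitrary continuous group law of energies and an arbitrary sequence of finite baths, we prove that if the energy unavailable for work has an additive limit which depends on the state, then this limit is given by a single R\'enyi entropy. Such a limit exists if and only if the level density of the baths is locally exponential in a precise mean sense. For the law $E+E'+\lambda EE'$ the index is necessarily $q=1-\lambda T$, and the corresponding second law holds for every finite bath with an exact remainder.
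\end{abstract}

{\small PACS : 05.20.-y, 05.30.-d, 05.70.-a}

\section{Introduction}

For a state with probabilities $p_1,\dots,p_w$, the R\'enyi entropy \cite{Renyi} is
\begin{equation}\label{renyi}
S_q=\frac{\ln\sum_{i=1}^w p_i^q}{1-q},
\end{equation}
where $k_B=1$ and $S_1$ is the Boltzmann-Gibbs entropy. Maximizing $S_q$ at given mean energy leads to a $q$-exponential distribution \cite{Lenzi}. Wang \cite{Wang} observed that this distribution factorizes when the energies obey
\begin{equation}\label{pseudo}
E(A+B)=E(A)+E(B)+\lambda E(A)E(B)
\end{equation}
with $\lambda=(1-q)\beta$, and built on it a thermostatistics with additive entropy and nonadditive energy. Bir\'o and V\'an \cite{Biro,BiroVan} later showed that the zeroth law leads to associative composition laws, which a formal logarithm makes additive. Czachor and Naudts \cite{Czachor}, and more fully Morales, Korbel and Rosas \cite{Morales}, developed the closely related thermodynamics of exponential means. In these works the entropy, or its composition rule, is chosen in advance.

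This leaves several questions open. Does $S_q$ determine the work that can be obtained from the system? How can $\lambda$, a constant of the Hamiltonian, be tied to the temperature? Would another composition law bring another entropy? And which baths behave as ideal reservoirs?

For additive energy it is known that suitable large baths attain the free energy bound on work \cite{Skrzypczyk,Lobejko}, and an exponential level density is a customary assumption on the bath \cite{Horodecki}. It is also known that exponential costs produce R\'enyi quantities, in coding \cite{Campbell} and for an agent who assigns a utility to fluctuating work \cite{Francica,Arcos}. The R\'enyi entropy of a canonical state is a difference quotient of free energies \cite{Baez}. None of these results classifies the possible entropies or reservoirs.

In this paper the four questions are answered from the unitary dynamics of system and bath. The main result is the equivalence given by Theorems \ref{suff} and \ref{nec}. Whatever the law, the only additive, state-dependent limit of the unavailable energy is
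\begin{equation}\label{phiq}
\Phi_q(\rho,H)=\frac{T}{q}\left[S_q(\rho)-\ln\Tr e^{-qH/T}\right]
\end{equation}
for some real $q$, where $H$ is the formal logarithm of the energy. This limit is reached exactly for the baths satisfying Eq.(\ref{ideal}) below. The two terms of Eq.(\ref{phiq}) already appear in \cite{Morales}, with the entropy taken as a definition. What is new, to my knowledge, is their derivation from work, their uniqueness, and the necessary and sufficient condition on the bath.

\section{Nonadditive energy and bound energy}

A composition law is specified by a continuous, strictly increasing function $f$ on $\mathbb R$:
\begin{equation}
E(A+B)=f\big(f^{-1}(E(A))+f^{-1}(E(B))\big).
\end{equation}
Every continuous group operation on an open interval has this form \cite{Aczel}. The deformed energy $H=f^{-1}(E)$ is additive. We write
\[
e_\lambda(x)=\frac{e^{\lambda x}-1}{\lambda},\qquad e_0(x)=x .
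\]
Eq.(\ref{pseudo}), on the range $1+\lambda E>0$, is the case $f=e_\lambda$.

A \emph{system} is a pair $(\rho,H)$ formed by a positive definite density matrix and a Hermitian matrix of the same finite size $w$. Their eigenvalues are $p_i$ and $h_i$, and they need not commute. The internal energy is the ordinary mean $U=\Tr\rho f(H)$, as in \cite{Wang}.

The least mean energy that a unitary can produce is obtained by putting the largest probability on the lowest level, the second largest on the next level, and so on \cite{Lenard,Allahverdyan}. This arrangement is called passive. It is the same for $E$ and for $H$. Hence, by \cite{Lenard,Pusz}, a positive definite state from which no work can be drawn with any number of copies is canonical:
\begin{equation}
\gamma_H=e^{-\beta H}/\Tr e^{-\beta H}.
\end{equation}
We fix $0<\beta=1/T<\infty$. A \emph{bath} $B$ is any finite system in its canonical state $\gamma_B$. It has deformed levels $\epsilon_j$, counted with multiplicity, partition function $Z_B$ and internal energy $U_B$. The number of its levels not exceeding $y$ is $N(y)$.

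The least mean energy of system and bath is
\begin{equation}
P_B(\rho,H)=\min_{V\ {\rm unitary}}\Tr\big[V(\rho\otimes\gamma_B)V^\dagger f(H\otimes1+1\otimes H_B)\big].
\end{equation}
For comparison, a body with a single level $x$, joined to the same bath, has mean energy
\begin{equation}
g(x)=\frac1{Z_B}\sum_je^{-\beta\epsilon_j}f(x+\epsilon_j).
\end{equation}
We define the \emph{bound energy} $\Phi_B(\rho,H)$ by $g(\Phi_B)=P_B$. Its existence is checked in the next section. The maximal mean work of a cyclic process is then
\begin{equation}\label{work}
W=\Tr\rho\,g(H)-g(\Phi_B).
\end{equation}
So $\Phi_B$ is the level of an inert body equivalent to what remains when all the work has been taken. It depends on $\rho$ only through its spectrum, and it does not change under $f\to af+c$ with $a>0$.

A true reservoir is not altered by use, so its bound energy $\Phi$ should be \emph{additive}:
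\begin{equation}\label{add}
\Phi(\rho\otimes\rho',H\otimes1+1\otimes H')=\Phi(\rho,H)+\Phi(\rho',H').
\end{equation}
This says that $f(\Phi)$ composes by the same law as the energy.

\section{An exact energy balance}

Take any real $s$ and put $k_i=s-T\ln p_i$. Let $\xi_1\le\xi_2\le\cdots$ be the numbers $k_i+\epsilon_j$ and let $\eta_1\le\eta_2\le\cdots$ be the numbers $h_i+\epsilon_j$. Their counting functions are
\[
N_K(y)=\sum_iN(y-k_i),\qquad N_H(y)=\sum_iN(y-h_i).
\]
The passive arrangement gives
\begin{equation}\label{sorted}
P_B=\frac{e^{\beta s}}{Z_B}\sum_le^{-\beta\xi_l}f(\eta_l).
\end{equation}
Sorting does not increase the maximal distance between two lists, so $|\xi_l-\eta_l|\le L:=\max_i|k_i-h_i|$. Thus $P_B$ lies between $\sum_ip_ig(k_i-L)$ and $\sum_ip_ig(k_i+L)$, and $\Phi_B$ exists and is unique.

In each term of Eq.(\ref{sorted}) write
\[
e^{-\beta\xi}f(\eta)=e^{-\beta\xi}f(\xi)+\int_\xi^\eta e^{-\beta y}df(y)+\int_\xi^\eta\big(e^{-\beta\xi}-e^{-\beta y}\big)df(y).
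\]
The sums of the first two terms do not depend on how the two lists are paired, so they can be taken over the pairs $(i,j)$. This yields the identity
\begin{equation}\label{balance}
g(\Phi_B)=\sum_ip_i\,g(k_i)+e^{\beta s}\sum_i\int_{k_i}^{h_i}e^{-\beta u}dg(u)+e^{\beta s}D,
\end{equation}
where $Z_BD$ is the sum of the third terms. Each third term is nonnegative and vanishes only if $\xi=\eta$. It is the integral of $\beta e^{-\beta z}dz\,df(y)$ over the region $\xi\le z<y<\eta$, or over $\eta\le y<z<\xi$.

For $z<y$, the number of indices with $\xi_l\le z$ and $\eta_l>y$ is $[N_K(z)-N_H(y)]_+$, where $[x]_+=\max(x,0)$. The case $y<z$ is symmetric. Therefore
\begin{equation}\label{D}
D=\frac1{Z_B}\int df(y)\int dz\,\beta e^{-\beta z}\big[\mathrm{sgn}(y-z)\big(N_K(z)-N_H(y)\big)\big]_+\ \ge 0 ,
\end{equation}
and the integrand vanishes for $|y-z|>L$.

\section{R\'enyi entropy and the second law}

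From now on $q$, $\theta$ and $\lambda$ are real numbers related by
\[
\theta=q\beta,\qquad \lambda=(1-q)\beta .
\]
At $q=0$, Eq.(\ref{phiq}) is understood as its limit $\Phi_0=w^{-1}\sum_i[h_i+T\ln(wp_i)]$. Every $\Phi_q$ is additive.

We call the lists $(k_i)$ and $(h_i)$ \emph{balanced} if
\begin{equation}\label{balanced}
\sum_ie_\theta(-k_i)=\sum_ie_\theta(-h_i),\qquad\text{that is,}\qquad\sum_i\int_{k_i}^{h_i}e^{-\theta u}du=0 .
\end{equation}
This fixes $s$, and from now on we always use this value. For $q\ne0$ it is $s=\theta^{-1}[(1-q)S_q-\ln\Tr e^{-\theta H}]$, and for $q=0$ it is $s=w^{-1}\sum_i(h_i+T\ln p_i)$. In both cases $s+TS_q=\Phi_q$. Since $\sum_ip_ie^{\lambda k_i}=e^{\lambda s}\sum_ip_i^q$ and $\sum_ip_ik_i=s+TS_1$, we get
\begin{equation}\label{mean}
\sum_ip_i\,e_\lambda(k_i)=e_\lambda(\Phi_q).
\end{equation}

\begin{theorem}\label{second}
Let the energies obey Eq.(\ref{pseudo}) and put $q=1-\lambda T$. For every system and every finite bath,
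\begin{equation}\label{law}
W=(1+\lambda U_B)\big[U-e_\lambda(\Phi_q)\big]-e^{\beta s}D .
\end{equation}
In particular $\Phi_B\ge\Phi_q$. Equality holds if and only if $\rho$ has the spectrum of $\gamma_H$.
\end{theorem}

\begin{proof}
Here $g=U_B+(1+\lambda U_B)e_\lambda$, so $e^{-\beta u}dg$ is proportional to $e^{-\theta u}du$. By Eqs.(\ref{balanced}) and (\ref{mean}), the balance (\ref{balance}) becomes $g(\Phi_B)=g(\Phi_q)+e^{\beta s}D$. With Eq.(\ref{work}) this is Eq.(\ref{law}).

If $D=0$, the lists $(\xi_l)$ and $(\eta_l)$ coincide. Dividing their Laplace transforms by $\sum_je^{-t\epsilon_j}$ shows that $(k_i)$ and $(h_i)$ coincide up to order, so $\rho$ has the spectrum of $\gamma_H$. Conversely, for such a state the balanced choice is $k_i=h_i$ up to order, and $D=0$.
\end{proof}

The inequality alone can also be obtained from H\"older's inequality, as in \cite{Campbell}, or from the free energy inequality of \cite{Morales} applied to system and bath together. The exact remainder is what allows us to go further.

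For a general law we shall use the following consequence of Eq.(\ref{balance}). Take a sequence of laws $f_n$ and baths $B_n$ at temperature $T$, with corresponding $g_n$, $D_n$ and $\Phi^{(n)}$. Suppose that, after affine rescalings of the $f_n$,
\begin{equation}\label{gconv}
g_n(x)\to e_\lambda(x)\quad\text{for all }x .
\end{equation}
By monotonicity the convergence is locally uniform, and $e^{-\beta u}dg_n\to e^{-\theta u}du$ weakly on bounded intervals. Hence $g_n(\Phi^{(n)})=e_\lambda(\Phi_q)+e^{\beta s}D_n+o(1)$. As $e_\lambda$ is strictly increasing, it follows that
\begin{equation}\label{conseq}
\liminf_n\Phi^{(n)}\ge\Phi_q,\qquad\text{and}\qquad \Phi^{(n)}\to\Phi_q\iff D_n\to0 .
\end{equation}

\section{Ideal reservoirs}

Let $\Omega_t(y)=N(y+t)-N(y)$, and put
\[
\omega=\frac{\Omega_1}{e_\theta(1)},\qquad r_t=\Omega_t-e_\theta(t)\,\omega,\qquad
\|\varphi\|=\frac1{Z_B}\int|\varphi(y)|\,e^{-\beta y}df(y).
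\]
The function $r_t$ would vanish for a level density proportional to $e^{\theta y}$. We call the sequence $(f_n,B_n)$ \emph{ideal with index $q$} if
\begin{equation}\label{ideal}
\lim_{n\to\infty}\frac{\|r_t\|_n}{\|\omega\|_n}=0\quad\text{for every real }t .
\end{equation}
Here the functions and the norm are those of $(f_n,B_n)$. Summing over the levels of the bath gives, for $t'<t$,
\begin{equation}\label{norm}
\|\Omega_t-\Omega_{t'}\|=\int_{-t}^{-t'}e^{-\beta u}dg(u).
\end{equation}

\begin{theorem}\label{suff}
If the sequence is ideal with index $q$, then $\Phi^{(n)}\to\Phi_q$ for every system.
\end{theorem}

\begin{proof}
Rescale $f_n$ so that $\|\omega\|_n=1$ and $g_n(0)=0$. Eqs.(\ref{ideal}) and (\ref{norm}) give $\int_{-t}^0e^{-\beta u}dg_n\to e_\theta(t)=\int_{-t}^0e^{-\theta u}du$ for all $t$. This implies Eq.(\ref{gconv}), so it remains to prove $D_n\to0$. We have
\[
N_K(y+v)-N_H(y)=c(v)\,\omega(y)+\sum_i\big[r_{v-k_i}(y)-r_{-h_i}(y)\big],
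\]
where $c(v)=\sum_i[e_\theta(v-k_i)-e_\theta(-h_i)]$. The function $c$ is increasing, and $c(0)=0$ by Eq.(\ref{balanced}). So, with $z=y+v$, the term $c(v)\omega(y)$ contributes negatively inside the bracket of Eq.(\ref{D}). Consequently
\[
D_n\le\int_{-L}^{L}\beta e^{-\beta v}\sum_i\big(\|r_{v-k_i}\|_n+\|r_{-h_i}\|_n\big)\,dv .
\]
By Eq.(\ref{norm}), $\|r_t\|_n$ is bounded uniformly in $n$ for $t$ in a bounded interval. Dominated convergence gives $D_n\to0$.
\end{proof}

Ordinary baths are ideal for a wide class of laws.

\begin{theorem}\label{exist}
Let $f$ be a fixed law such that, for all $t$,
\begin{equation}\label{regular}
\lim_{y\to\infty}\frac{f(y+t)-f(y)}{f(y+1)-f(y)}=\frac{e_\lambda(t)}{e_\lambda(1)} .
\end{equation}
Let $B_n$ be composed of an arbitrary finite system and $n$ copies of a fixed particle, two of whose deformed level spacings have an irrational ratio. Suppose that the lowest level of $B_n$ tends to $+\infty$, or that $f=e_\lambda$. Then the sequence is ideal with index $q=1-\lambda T$.
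\end{theorem}

\begin{proof}
Fix $m$ and split $B_n$ into $m$ of the particles and a rest $C_n$. The ratio $[g_{C_n}(t)-g_{C_n}(0)]/[g_{C_n}(1)-g_{C_n}(0)]$ is a weighted mean of the ratio in Eq.(\ref{regular}) over the levels of $C_n$. Hence $g_{C_n}\to e_\lambda$ after rescaling.

Let $r^{(m)}_t$ and $\omega^{(m)}$ refer to the $m$ particles alone. They are step functions of compact support. The functions $r_t$ and $\omega$ of $B_n$ are the sums of their translates by the levels of $C_n$. The triangle inequality gives
\[
\frac{\|r_t\|_n}{\|\omega\|_n}\le\frac{\int|r^{(m)}_t|\,e^{-\beta u}dg_{C_n}}{\int\omega^{(m)}e^{-\beta u}dg_{C_n}}
\ \xrightarrow[n\to\infty]{}\ \frac{\int|r^{(m)}_t|\,e^{-\theta u}du}{\int\omega^{(m)}e^{-\theta u}du}=\|\varphi*\mu^{*m}\|_{L^1}.
\]
Here $\mu$ is the distribution of the deformed energy of one particle at inverse temperature $\theta$. Also $\varphi(u)=e^{-\theta u}r^{(0)}_t(u)$, where $r^{(0)}_t$ refers to a single level at zero. This $\varphi$ is bounded, has compact support and has integral zero.

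The last norm tends to zero as $m\to\infty$. This is a classical property of random walks \cite{Stam}, and we recall the argument. For two levels $a,a'$ of the particle, $\mu\ge\nu(\delta_a+\delta_{a'})/2$ with some $0<\nu<1$. So $\mu^{*m}$ is a mixture of measures having the factor $[(\delta_a+\delta_{a'})/2]^{*J}$, where $J$ is binomial with parameters $m,\nu$. A shift by $a-a'$ changes this factor by $2^{1-J}\binom{J}{\lfloor J/2\rfloor}$ in total variation norm, which tends to zero as $J\to\infty$. Hence
\[
\|(\varphi-\varphi(\cdot-x))*\mu^{*m}\|_{L^1}\to0
\]
for $x$ in the group generated by the spacings. This group is dense and translations are continuous in $L^1$, so the limit holds for all $x$. Averaging over $0\le x\le R$ gives
\[
\limsup_m\|\varphi*\mu^{*m}\|_{L^1}\le R^{-1}\|\varphi*1_{[0,R]}\|_{L^1}=O(1/R).
\]
Letting $R\to\infty$ ends the proof.
\end{proof}

The bound of Theorem \ref{second} is therefore sharp for every system, and every real $q$ occurs. Other laws are covered as well:
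\begin{center}
\begin{tabular}{lll}
law & $f(y)$ & index $q$\\ \hline
$E+E'+\lambda EE'$ & $e_\lambda(y)$ & $1-\lambda T$\\
$E\sqrt{1+\kappa^2E'^2}+E'\sqrt{1+\kappa^2E^2}$ & $\sinh(\kappa y)/\kappa$ & $1-|\kappa|T$\\
$(E+E')/(1+EE'/c^2)$, $c>0$ & $c\tanh(y/c)$ & $1+2T/c$\\
$(E^{1/a}+E'^{1/a})^a$ for $E,E'\ge0$; $a>0$ & $\mathrm{sgn}(y)|y|^a$ & $1$
\end{tabular}
\end{center}
The second line is the law associated with Kaniadakis statistics \cite{Kaniadakis,Biro}. Even there, the work is governed by a R\'enyi entropy.

Size alone does not make a bath ideal. Suppose that the levels of every $B_n$ lie on a lattice of fixed spacing $2\delta$. At each $y$, one of $\Omega_\delta$ and $\Omega_{-\delta}$ vanishes. Then $|r_\delta|+|r_{-\delta}|\ge\omega\min|e_\theta(\pm\delta)|$, and Eq.(\ref{ideal}) fails for every $q$.

\section{Zeroth law and temperature}

Return to the law (\ref{pseudo}). With an ideal reservoir, $W/(1+\lambda U_B)$ tends to $U-e_\lambda(\Phi_q)$. Theorem \ref{second} for a bath with one level shows that this quantity is nonnegative. It vanishes only if $\rho$ is passive and has the spectrum of $\gamma_H$, that is, only if $\rho=\gamma_H$. For $\lambda\ne0$, the unique state in equilibrium with the reservoir thus has the probabilities
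\begin{equation}
p_i\propto(1+\lambda E_i)^{-\beta/\lambda}=[1-(q-1)\beta E_i]^{1/(q-1)} .
\end{equation}
This is the distribution of \cite{Wang}. The relation $\lambda=(1-q)\beta$, imposed there to obtain factorization, is now a result. The constant $\lambda$ belongs to the Hamiltonian and $T$ belongs to the reservoir, and together they determine $q$.

Since $U-e_\lambda(\Phi_q)$ has its minimum at $\gamma_H$, a small change of the equilibrium state at fixed $H$, $\lambda$ and $q$ satisfies
\begin{equation}
\frac{\delta U}{1+\lambda U}=\frac Tq\,\delta S_q\qquad(q\neq0).
\end{equation}
The factor $1/q$ agrees with \cite{Morales}. It is absent from Eq.(12) of \cite{Wang}, which results from differentiating at fixed $Z$ and $\beta$. By Eq.(\ref{ideal}), $T/q$ is the microcanonical temperature of those bath levels which carry the mean work.

\section{Another entropy with another law?}

Additivity alone would allow many functionals, for instance mixtures of R\'enyi entropies of different orders (compare \cite{Mu}). We now show that no reservoir produces them. The laws are arbitrary and may vary with $n$.

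\begin{theorem}\label{nec}
Let $(f_n,B_n)$ be any sequence of laws and baths at temperature $T$. Suppose that $\Phi^{(n)}$ converges for every system to a finite limit $\Phi$ satisfying Eq.(\ref{add}). Then one of the following holds:
\begin{itemize}
\item[(i)] $\Phi=h_{\min}$ for all systems, or $\Phi=h_{\max}$ for all systems;
\item[(ii)] there is a real $q$ such that $\Phi=\Phi_q$ and the sequence is ideal with index $q$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $M(H)=\Phi(\gamma_H,H)$. The state $\gamma_H\otimes\gamma_B$ is passive, so
\begin{equation}\label{M}
M(H)=\lim_ng_n^{-1}\Big(\sum_i\pi_i\,g_n(h_i)\Big)\in[h_{\min},h_{\max}],
\end{equation}
where the $\pi_i$ are the canonical probabilities. Adding a body with one level gives $M(H+x)=M(H)+x$.

Every state can be written as $\rho=\gamma_K$, with $K=-T\ln\rho$. Exchanging the two factors turns $\gamma_K\otimes\gamma_H$ into the canonical state of $H\otimes1+1\otimes K$. As $\Phi$ is additive and depends only on spectra,
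\begin{equation}\label{swap}
\Phi(\gamma_K,H)+\Phi(\gamma_H,K)=M(H)+M(K).
\end{equation}

\emph{Step 1: the degenerate case.} Suppose that $M(H)\in\{h_{\min},h_{\max}\}$ for every $H$. The same alternative must then hold for all $H$, since otherwise a composite system would give an interior value.

We claim that $\Phi(\rho,H)\le M(H)$. Indeed $g_n(\Phi^{(n)})\le\Tr\rho\,g_n(H)$, which settles the claim when $M(H)=h_{\max}$. If $M(H)=h_{\min}<h_{\max}$, let $H'$ have one level at $h_{\min}$ and many levels at $h_{\max}$. Take enough of the latter that the canonical ground probability of $H'$ is smaller than the ground population of $\rho$. Then $\Tr\rho\,g_n(H)\le\Tr\gamma_{H'}g_n(H')$, so $\Phi(\rho,H)\le M(H')=h_{\min}$.

Applying the claim to both terms of Eq.(\ref{swap}) gives $\Phi(\rho,H)=M(H)$. This is case (i).

\emph{Step 2: compactness.} Otherwise there is an $H_0$ with extreme levels $0$ and $b$, and a $\delta>0$, such that $\delta<M(H_0)<b-\delta$. Let $\pi_*$ be its smallest canonical probability, and put $I_n(x)=g_n(x+b)-g_n(x)$. For fixed $x$ and large $n$, Eq.(\ref{M}) for $H_0+x$ gives
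\[
g_n(x)+\pi_*I_n(x)\le g_n(x+b-\delta),\qquad g_n(x+\delta)\le g_n(x+b)-\pi_*I_n(x).
\]
By monotonicity, $\pi_*I_n(x)\le I_n(x\pm\delta)$.

Rescale so that $g_n(0)=0$ and $g_n(b)=1$. Then $\limsup_nI_n(j\delta)\le\pi_*^{-|j|}$ for every integer $j$. The intervals $[j\delta,j\delta+b]$ cover the line, so $\limsup_n|g_n(x)|\le Ce^{C|x|}$ for some constant $C$. By Helly's theorem, every subsequence of $(g_n)$ has a further subsequence converging pointwise. Its limit $g_\infty$ is nondecreasing, nonconstant and of at most exponential growth.

\emph{Step 3: the limit is exponential.} This step is a limiting form of Nagumo's theorem on translation invariant means \cite{Nagumo}. Eq.(\ref{M}) for $H+x$ gives
\[
g_\infty(x+M(H))=\sum_i\pi_i\,g_\infty(x+h_i)
\]
whenever $g_\infty$ is continuous at $x+M(H)$, hence for almost all $x$. Let $G$ be the convolution of $g_\infty$ with a centered Gaussian. Then $G$ is smooth, $G'>0$, and $G$ satisfies the same equation for all $x$.

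Take two levels $0$ and $t$, the upper one having probability $\pi=1/(1+e^{\beta t})$. Taylor's formula gives, as $t\to0$,
\[
M=\pi t+\frac{\pi(1-\pi)}2\,\frac{G''(x)}{G'(x)}\,t^2+O(t^3).
\]
So $G''/G'$ is a constant $\lambda$ determined by $M$ alone, and $G$ is an affine function of $e_\lambda$. Letting the width of the Gaussian tend to zero, the same holds for $g_\infty$ at its continuity points, and then everywhere by monotonicity. Thus $g_\infty=e_\lambda/e_\lambda(b)$ for every subsequence. After one more rescaling, Eq.(\ref{gconv}) holds.

\emph{Step 4: the entropy.} Put $q=1-\lambda T$. By Eq.(\ref{conseq}), $\Phi\ge\Phi_q$ for every system. Equality holds for canonical states, because $D_n=0$ for them. The functional $\Phi_q$ is additive and depends only on spectra, so it satisfies Eq.(\ref{swap}) with the same right-hand side. Subtracting,
\[
(\Phi-\Phi_q)(\gamma_K,H)+(\Phi-\Phi_q)(\gamma_H,K)=0 .
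\]
Both terms are nonnegative, so $\Phi=\Phi_q$.

\emph{Step 5: the bath.} Any two balanced lists of equal length come from a system, with $p_i\propto e^{-\beta k_i}$. By Eq.(\ref{conseq}), $D_n\to0$ for all such lists. Restrict Eq.(\ref{D}) to $|z-y|<\varepsilon$. Since $N_K$ is nondecreasing,
\[
D_n\ge\beta\varepsilon e^{-\beta\varepsilon}\Big(\big\|[N_K(\cdot-\varepsilon)-N_H]_+\big\|_n+\big\|[N_H-N_K(\cdot+\varepsilon)]_+\big\|_n\Big).
\]
So these two norms tend to zero. The function $|N_K-N_H|$ is at most the sum of the two positive parts and of $N_K(\cdot+\varepsilon)-N_K(\cdot-\varepsilon)$. Eq.(\ref{norm}) then gives
\[
\limsup_n\|N_K-N_H\|_n\le\sum_i\int_{k_i-\varepsilon}^{k_i+\varepsilon}e^{-\theta u}du .
\]
As $\varepsilon$ is arbitrary, $\|N_K-N_H\|_n\to0$.

Now let $t$ be such that $|e_\theta(t)|/e_\theta(1)=a'/a$ with positive integers $a,a'$. Choose the lists as follows.
\begin{itemize}
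\item For $t>0$, let $(k_i)$ consist of $a$ entries $-t$ and $a'$ zeros, and let $(h_i)$ consist of $a'$ entries $-1$ and $a$ zeros.
\item For $t<0$, let $(k_i)$ consist of $a$ entries $-t$ and $a'$ entries $-1$, and let all $h_i$ be zero.
\end{itemize}
In both cases the lists are balanced and $N_K-N_H=a\,r_t$. Hence $\|r_t\|_n\to0$ for a dense set of $t$. Finally, Eq.(\ref{norm}) gives $\|\omega\|_n\to1$ and
\[
\limsup_n\|r_t-r_{t'}\|_n\le2|e_\theta(t)-e_\theta(t')| .
\]
So Eq.(\ref{ideal}) holds for every $t$.
\end{proof}

For the fixed law (\ref{pseudo}), every $g_n$ is an affine function of $e_\lambda$. Case (i) is then impossible, and Step 3 returns the same $\lambda$. Thus $q=1-\lambda T$ is the only index that any reservoir can produce. In particular additive energy allows only $q=1$, which supports the view taken in the last part of \cite{Wang}.

\section{Conclusion}

For any continuous group law of energies, three properties of a sequence of baths are equivalent: the bound energy has an additive limit depending on the state; this limit is the R\'enyi expression (\ref{phiq}) for some $q$; the level density satisfies Eq.(\ref{ideal}) for some $q$. The law and the bath can select the index, but they cannot produce any other entropy. For the law (\ref{pseudo}), the entropy, the power law distribution and the relation $\lambda=(1-q)\beta$ of \cite{Wang} all follow from mechanics, and the resulting second law is sharp.

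The results concern finite systems, positive definite states and the mean work of cyclic processes with unrestricted unitaries. For $\lambda\ne0$ and a large bath of independent particles, this mean is carried by rare levels of the bath, a consequence of taking the ordinary average of a multiplicative energy. The work obtained in a typical single run is a different quantity and is not treated here.

\end{document}
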